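\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PPu}{\mathbf{P}_{\mathfrak{u}}}
\newcommand{\EEu}{\mathbf{E}_{\mathfrak{u}}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\mcl}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\tN}{\mathsf{t}_N}
\newcommand{\dN}{\mathsf{d}_N}
\newcommand{\kN}{\kappa_N}

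\title[A short proof of aging on the REM]{A short proof of aging for asymmetric dynamics on the random energy model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorems of Mathieu and Mourrat on the scaling limits of the clock and age processes of Bouchaud's asymmetric dynamics on the random energy model. The proof also relaxes their condition on the asymmetry from $\ov a<1/20$ to $\ov a<1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{s:intro}

This article gives an elementary proof that Bouchaud's asymmetric dynamics on the Random Energy Model (REM) ages.

In Derrida's REM \cite{derrida}, the vertices of the hypercube $V_N=\{0,1\}^N$ carry independent energies $(E_x)$. As in \cite{mm}, each $E_x$ is here the positive part of a standard Gaussian, and the Gibbs weight of $x$ at inverse temperature $\beta>0$ is
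\[
\tau_{N,x}=e^{\beta\sqrt N E_x}.
\]
On suitable time scales, a reversible dynamics passes through a succession of deep traps and spends almost no time elsewhere. Two limit theorems make this precise. The first says that the \emph{clock process}, which compares the dynamics with an accelerated version of itself, converges to a stable subordinator. The second says that the \emph{age process}, which records the weight of the current configuration, converges to the process studied by Fontes and Mathieu \cite{fm}.

For the random hopping times dynamics, which is a time change of the simple random walk, aging was established in \cite{bbg,bc}. Mathieu and Mourrat \cite{mm} were the first to treat a dynamics on the REM whose jumps depend on the energy of the target. Their proof follows the walk from one trap to the next. It uses a law of large numbers for the number of discovered sites, two Efron--Stein estimates, a size-biasing identity for the environment around the first trap, a heat kernel analysis of the Green function, and a regeneration structure.

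We prove their main results, Theorems~13.1 and~14.1 of \cite{mm}, without these tools. They appear below as Theorems~\ref{t:clock} and~\ref{t:age}, with the same scales, topologies and limits. The parameter $\ov a$ that bounds the asymmetry, see \eqref{e:a}, is required in \cite{mm} to be less than $1/20$, and it is pointed out there that reaching every $\ov a<1$ would call for a finer analysis. We only assume $\ov a<1$.

\medskip

The proof rests on two observations. The first is that there is no need to follow the walk. The accelerated walk is symmetric, so averaging the Feynman--Kac equation over the hypercube removes the generator. The derivative of the Laplace transform $m$ of an additive functional is then a sum over all deep traps, each taken as a \emph{starting point}. In this sum, the environment around a trap simply has the product law. Once a single visit to a trap is understood, mixing closes the equation into $m'\approx\psi m$, with an explicit $\psi$. This gives at once the Poisson arrival of the traps, their depths, and the times spent on them.

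The second observation explains why the walk does not return to a trap it has left. By symmetry again, the probabilities of reaching the trap within time $N$, summed over \emph{all} starting points, add up to $O(N^5)$ on average. But a walk leaving the trap spreads over many more than $N^5$ sites within a bounded number of steps. The same count rules out a quick visit to another trap.

\medskip

Let us say what is borrowed. From \cite{mm}, which builds on \cite{mourrat}, we keep the time change, the spectral gap comparison, the first moment bound on shallow traps, and the remark that the walk does not feel $E_x$ before it is adjacent to $x$. The idea that a visit to a trap ends when the walk gets two steps away is also theirs. Proposition~\ref{p:hit} is a classical way of counting visits through their last exits, see \cite{aldous}, and Lemma~\ref{l:far} uses the mass-transport principle \cite{blps} in its simplest form. Replacing many small obstacles by a constant killing rate is an idea that goes back at least to Kac \cite{kac}, and the passage from a Poisson limit to a subordinator by truncation is standard \cite{dr}.

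The closest later works concern the Metropolis dynamics, which we do not treat. \v{C}ern\'y and Wassmer \cite{cw} compute the Laplace transform of the clock given the trajectory, using that their accelerated chain does not feel the depths of isolated traps. They suggest that their method could be adapted to the present dynamics. Gayrard \cite{gayrard}, extending \cite{bg}, cuts time into blocks and uses mixing to reduce the convergence of the clock to laws of large numbers under the stationary measure. Section~\ref{s:occupation} is a reduction of the same nature, which needs no blocks.

\medskip

Sections~\ref{s:defs} and~\ref{s:mixing} set up the model and give two general facts on the accelerated walk. Sections~\ref{s:escape} and~\ref{s:visit} describe one visit to a deep trap. The scales are introduced in Section~\ref{s:scales}, and the differential equation is derived in Section~\ref{s:occupation}. The two main theorems are stated and proved in Sections~\ref{s:clock} and~\ref{s:age}. Only textbook facts on finite Markov chains, Poisson processes and weak convergence are used without proof.

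\section{Definitions and notations}
\label{s:defs}

We regard $V_N$ as the group $(\mathbb Z/2\mathbb Z)^N$. The Hamming norm is $|\cdot|$, and $x\sim y$ means $|x-y|=1$. The law of the environment $(E_x)$ is $\P$, with expectation $\E$. It is invariant under translations and under permutations of the coordinates. We fix $\ov a<1$ and a sequence $(a_N)$ such that, for large $N$,
\begin{equation}
\label{e:a}
1\le a_N\le \ov a\sqrt{2\log N},
\end{equation}
and we put $w_x=e^{a_NE_x}\ge1$. \emph{Bouchaud's dynamics} $Z$ jumps from $x$ to $y\sim x$ at rate $w_xw_y/\tau_{N,x}$. The \emph{accelerated walk} $X$ makes the same jump at the symmetric rate $w_xw_y$. Thus
\[
Z_t=X_{C^{-1}(t)},\qquad\text{where}\quad C(t)=\int_0^t\tau_{N,X_s}\,\d s
\]
is the clock process. In a given environment, $\PP_x$ and $\PPu$ denote the laws of $X$ started from $x$ and from the uniform measure, with expectations $\EE_x$ and $\EEu$. The annealed law is $\ov\P_N=\P\PPu$, with expectation $\ov\E_N$.

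The function $\phi(\lambda)=\E[e^{\lambda E_0}]$ satisfies
\begin{equation}
\label{e:phi}
e^{\lambda^2/2}\le\phi(\lambda)\le2e^{\lambda^2/2}\qquad(\lambda\ge0).
\end{equation}
We set
\[
\kN=N^2\phi(a_N)^2,\qquad\text{so that}\quad N^2\le\kN\le4N^4.
\]
The walk \emph{discovers} $x$ by time $t$ if $|X_s-x|\le1$ for some $s\le t$. Let $\Lambda=\{x:|x|\le1\}$, and let $H$ be the hitting time of $\Lambda$, that is, the time when $0$ is discovered. Let $\partial\Lambda$ be the set of the $N(N-1)$ pairs $(x,y)$ with $x\sim y$, $|x|=1$ and $|y|=2$. The total conductance out of $\Lambda$,
\[
K=\sum_{(x,y)\in\partial\Lambda}w_xw_y,
\]
is independent of $E_0$ and satisfies $\E[K]\le\kN$.

\medskip

\noindent\textbf{General notations.} Unless otherwise stated, $N$ is large and limits are taken as $N\to\infty$. The minimum of $a$ and $b$ is $a\wedge b$, and $\mu(f)$ is the integral of a function $f$ against a measure $\mu$.

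\section{Mixing and hitting properties}
\label{s:mixing}

The two facts of this section use only that the jump rates of $X$ are symmetric and at least $1$, together with the independence of the energies.

\begin{prop}
\label{p:mix}
In every environment, for all $x,y\in V_N$ and $t\ge N/2$,
\[
\big|2^N\,\PP_x[X_t=y]-1\big|\le(2/e)^N.
\]
\end{prop}

\begin{proof}
The Dirichlet form of $X$ dominates that of the walk with unit rates. The latter is diagonalized by the characters of $V_N$, and has spectral gap $2$. Hence the symmetric matrix $(\PP_x[X_t=y]-2^{-N})_{x,y}$ has operator norm at most $e^{-2t}$, and this bounds each of its entries.
\end{proof}

\begin{prop}
\label{p:hit}
In every environment, for all $t\ge0$,
\begin{equation}
\label{e:hit}
2^N\,\PPu[H\le t]=N+1+\int_0^t\sum_{(x,y)\in\partial\Lambda}w_xw_y\,\PP_y[H>s]\,\d s\ \le\ N+1+tK.
\end{equation}
Consequently, for every $\theta$,
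\begin{equation}
\label{e:union}
\ov\P_N\big[X\text{ discovers by time $t$ some $x$ with }E_x\ge\theta\big]\le(N+1+t\kN)\,\P[E_0\ge\theta].
\end{equation}
\end{prop}

\begin{proof}
The function $q_s(y)=\PP_y[H>s]$ vanishes on $\Lambda$, and for $y\notin\Lambda$,
\[
\partial_sq_s(y)=\sum_{x\sim y}w_xw_y\,(q_s(x)-q_s(y)).
\]
When we sum over $y\notin\Lambda$, the edges with both ends outside $\Lambda$ cancel, and there remains
\[
\partial_s\sum_{y\in V_N}(1-q_s(y))=\sum_{(x,y)\in\partial\Lambda}w_xw_y\,q_s(y).
\]
Integrating gives \eqref{e:hit}. By a union bound and translation invariance, the probability in \eqref{e:union} is at most $\E[\1_{E_0\ge\theta}\,(N+1+tK)]$, and $K$ is independent of $E_0$.
\end{proof}

\section{Escaping from a deep trap}
\label{s:escape}

In this section and the next, $(\theta_N)$ is any sequence with $\theta_N\ge N^{1/4}$, and $x$ is called a \emph{deep trap} if $E_x\ge\theta_N$. This event has probability $p_N\le e^{-\sqrt N/2}$, which decays faster than any power of $N$. Let $\P^\circ$ be $\P$ conditioned on $0$ being a deep trap, and let $\E^\circ$ be the corresponding expectation. The conditioning does not affect $(E_x)_{x\ne0}$. Define
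\[
h(y)=\PP_y[X\text{ discovers a deep trap by time }N],\qquad R=\sum_{(x,y)\in\partial\Lambda}w_xw_y\,h(y).
\]
We show that the flow out of $\Lambda$ is close to $\kN$, and that almost none of it soon meets a deep trap, whether the origin or another one.

\begin{thm}
\label{t:escape}
We have $\E\,|K/\kN-1|\to0$ and $\E^\circ[R]/\kN\to0$.
\end{thm}

Let $\gamma_k\in V_N$ have ones in its first $k$ coordinates and zeros elsewhere. Put
\[
\xi_x=\frac{w_x}{\phi(a_N)},\qquad S(x)=\frac1N\sum_{y\sim x,\ |y|=|x|+1}\xi_y,
\]
so that $\E[\xi_x]=1$. The assumption $\ov a<1$ enters through the next lemma.

\begin{lem}
\label{l:trunc}
There is $\eps\in(0,1)$ such that $\ov\xi_x=\xi_x\wedge N^{1-\eps}$ satisfies $\E[\xi_x-\ov\xi_x]\to0$. Moreover, for each fixed $k\ge0$, $S(\gamma_k)\to1$ in $L^1(\P)$.
\end{lem}

\begin{proof}
Choose $\eps>0$ with $\ov a^2(1+\eps)<1-\eps$. By \eqref{e:phi} and \eqref{e:a},
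\[
\E[\xi_x-\ov\xi_x]\le N^{-\eps(1-\eps)}\,\E[\xi_x^{1+\eps}]\le2N^{-\eps(1-\eps)+\ov a^2\eps(1+\eps)}\to0.
\]
Replacing $\xi$ by $\ov\xi$ thus changes $S(\gamma_k)$ by $o(1)$ in $L^1$. The resulting variable has mean $1-o(1)$, and variance at most $N^{-1}\E[(\ov\xi_x)^2]\le N^{-\eps}$.
\end{proof}

\begin{lem}
\label{l:far}
For each fixed $k\ge1$, we have $\E^\circ[h(\gamma_k)]=O(N^{5-k})$.
\end{lem}

\begin{proof}
Let $n=\binom Nk$, and let $Y$ be the number of deep traps $x$ with $|x|=k$. Translation by $x$ exchanges $0$ and $x$, so
\[
n\,p_N\,\E^\circ[h(\gamma_k)]=\sum_{|x|=k}\E[h(x)\1_{E_0\ge\theta_N}]=\sum_{|x|=k}\E[h(0)\1_{E_x\ge\theta_N}]=\E[h(0)Y].
\]
Since $0\le h\le1$ and $Y$ is an integer, $h(0)Y\le h(0)+Y(Y-1)$. We have $\E[h(0)]\le(N+1+N\kN)p_N$ by \eqref{e:union}, and $\E[Y(Y-1)]\le n^2p_N^2$. Hence
\[
\E^\circ[h(\gamma_k)]\le\frac{N+1+N\kN}{n}+np_N=O(N^{5-k}).\qedhere
\]
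\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:escape}]
We have $K/\kN=N^{-1}\sum_{x\sim0}\xi_xS(x)$, with $\xi_x$ independent of $S(x)$. Therefore
\[
\E\,|K/\kN-1|\le\E\,|S(\gamma_1)-1|+\E\,|S(0)-1|\to0.
\]

For the second claim, let
\[
W_k=\ov\xi_{\gamma_1}\cdots\ov\xi_{\gamma_k},\qquad u_k=\E^\circ[W_k\,h(\gamma_k)],
\]
and note that $\E^\circ[W_k]\le1$ and $W_k\le N^{k(1-\eps)}$. By permutation symmetry and Lemma~\ref{l:trunc},
\[
\E^\circ[R]/\kN\le\E^\circ[\xi_{\gamma_1}\xi_{\gamma_2}h(\gamma_2)]\le u_2+o(1).
\]
Lemma~\ref{l:far} gives $u_k=O(N^{5-k\eps})$, which tends to $0$ for any fixed $k>5/\eps$. It is thus enough to prove that, for each fixed $k\ge2$,
\begin{equation}
\label{e:rec}
u_k\le2u_{k+1}+o(1).
\end{equation}

From $\gamma_k$, the walk jumps to a neighbour $y$ with probability proportional to $\xi_y$. If $S(\gamma_k)\ge1/2$ and no deep trap lies within distance $1$ of $\gamma_k$, the Markov property at the first jump gives $h(\gamma_k)\le\frac2N\sum_{y\sim\gamma_k}\xi_yh(y)$. Now $S(\gamma_k)$ is independent of $W_k$, and the origin is not within distance $1$ of $\gamma_k$. Hence
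\[
u_k\le\P[S(\gamma_k)<1/2]+N^k(N+1)p_N+\frac2N\sum_{y\sim\gamma_k}\E^\circ[W_k\,\xi_y\,h(y)].
\]
The first two terms tend to $0$. In the sum, consider first the $k$ sites with $|y|=k-1$. By independence, the term $y=\gamma_{k-1}$ is at most $\E[\ov\xi_y\xi_y]\le N^{1-\eps}$, and the others are at most $1$. These sites thus contribute $O(N^{-\eps})$ to the bound. By permutation symmetry, each of the remaining $N-k$ terms equals
\[
\E^\circ[W_k\,\xi_{\gamma_{k+1}}h(\gamma_{k+1})]\le u_{k+1}+\E[\xi_{\gamma_{k+1}}-\ov\xi_{\gamma_{k+1}}]=u_{k+1}+o(1).
\]
This proves \eqref{e:rec}.
\end{proof}

\begin{rem}
Theorem~\ref{t:escape} fails if $a_N=\ov a\sqrt{2\log N}$ with $\ov a>1$. Indeed, for $\ov a^{-2}<\rho<1$, subadditivity and \eqref{e:phi} then give $\E[(K/\kN)^\rho]\le4N^{2(1-\rho)(1-\ov a^2\rho)}\to0$.
\end{rem}

\section{The time spent on a deep trap}
\label{s:visit}

We can now describe a walk that starts on a deep trap, up to a time by which it has mixed. Let $\ell=\int_0^1\1_{X_s=0}\,\d s$.

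\begin{prop}
\label{p:visit}
The following holds under $\P^\circ\PP_0$.
\begin{enumerate}
\item With probability tending to $1$,
\[
\{s\le N:X_s\text{ is a deep trap}\}=\{s\le1:X_s=0\}.
\]
\item There is a random variable $\mathsf e_N$, exponential of mean $1$ under $\PP_0$ in every environment, such that $\kN\ell-\mathsf e_N\to0$ in probability.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\sigma$ be the exit time from $\Lambda$, and let $\ell'$ be the time spent at $0$ before $\sigma$. An excursion from $0$ either returns at its second step, or begins with $0\to x\to y$ for some $(x,y)\in\partial\Lambda$. Per unit of time spent at $0$, excursions with this beginning occur at rate
\[
r(x,y)=w_0w_x\,\frac{w_y}{w_0+\sum_{y'\sim x,\,y'\ne0}w_{y'}}\ \in\ \Big[\frac{w_xw_y}{1+K/w_0},\ w_xw_y\Big].
\]
Let $K'$ be the sum of these rates. Under $\PP_0$, the variable $\mathsf e_N=K'\ell'$ is exponential of mean $1$, and the walk leaves $\Lambda$ through $(x,y)$ with probability $r(x,y)/K'$. Since $a_N\ge1$, we have $w_0\ge e^{N^{1/4}}$ under $\P^\circ$. Theorem~\ref{t:escape} therefore shows that, in probability,
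\[
K'/\kN\to1\qquad\text{and}\qquad\EE_0[h(X_\sigma)]\le R/K'\to0.
\]
The first limit gives $\kN\ell'-\mathsf e_N\to0$, and in particular $\ell'\to0$. From any neighbour of $0$, the walk leaves $\Lambda$ at rate at least $N-1$, so $\EE_0[\sigma-\ell']\le1/(N-1)$. Thus $\sigma\le1$ with probability tending to $1$.

By the second limit and the strong Markov property, with probability tending to $1$ no deep trap is visited during $[\sigma,\sigma+N]$. Finally, the probability that some neighbour of $0$ is a deep trap is at most $Np_N$. Outside of these exceptional events, the equality in (1) holds and $\ell=\ell'$.
\end{proof}

\section{Defining the scales}
\label{s:scales}

We use the scales of \cite{mm}. Fix $\ov c\in(0,\log2)$ and a sequence $(\tN)$ with $\log\tN\sim\ov cN$, and assume that
\[
\alpha=\frac{\sqrt{2\ov c}}\beta<1.
\]
Let $\dN$ be the mean, under $\ov\P_N$, of the number of sites discovered by time $\tN$.

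\begin{prop}
\label{p:ratio}
We have $\dN\sim\kN\tN$. In particular, $\log\dN\sim\ov cN$.
\end{prop}

\begin{proof}
Let $q=\PPu[H\le\tN]$, so that $\dN=2^N\E[q]$ by translation invariance. By \eqref{e:hit},
\[
\tN\,\E[Q]\le\dN\le N+1+\kN\tN,\qquad\text{where}\quad Q=\sum_{(x,y)\in\partial\Lambda}w_xw_y\,\PP_y[H>\tN].
\]
Since $\ov c<\log2$, the upper bound shows that $\E[q]\to0$.

We apply Section~\ref{s:escape} with $\theta_N=N^{1/4}$. The law of the walk stopped at $H$ does not involve $E_0$, so $(K,Q,q)$ has the same law under $\P$ and $\P^\circ$. When $0$ is a deep trap, the Markov property at time $N$ and Proposition~\ref{p:mix} give $\PP_y[H\le\tN]\le h(y)+2q$, whence
\[
K-R-2qK\le Q\le K.
\]
By Theorem~\ref{t:escape}, $Q/\kN\to1$ in probability. Fatou's lemma then gives $\liminf\E[Q]/\kN\ge1$.
\end{proof}

The scale of the depths is
\[
B_N=e^{\beta\sqrt Nb_N},\qquad b_N=\sqrt{2\log\dN}-\frac{\log\log\dN+\log4\pi}{2\sqrt{2\log\dN}}.
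\]
We call $z_x=\tau_{N,x}/B_N$ the \emph{depth} of $x$, and we let $\nu(\d z)=\alpha z^{-\alpha-1}\,\d z$ on $(0,\infty)$.

\begin{prop}
\label{p:depths}
Let $g$ be measurable, with $0\le g(z)\le c\,(z\wedge1)$ for some constant $c$. Then $\kN\tN\,\E[g(z_0)]\to\nu(g)$, and
\[
\frac{\kN\tN}{2^N}\sum_{x\in V_N}g(z_x)\to\nu(g)\qquad\text{in }L^2(\P).
\]
\end{prop}

\begin{proof}
Let $\alpha_N=b_N/(\beta\sqrt N)$, which tends to $\alpha$. The law of $z_0$ consists of an atom of mass $1/2$ at $1/B_N$, and of the density
\[
\frac{e^{-b_N^2/2}}{\beta\sqrt{2\pi N}}\ z^{-\alpha_N-1}\exp\Big(-\frac{(\log z)^2}{2\beta^2N}\Big)\qquad(z>1/B_N).
\]
Since $e^{-b_N^2/2}\sim\dN^{-1}\sqrt{4\pi\log\dN}$, the prefactor is equivalent to $\alpha/\dN$. The atom contributes at most $c\,\dN/B_N$ to $\dN\E[g(z_0)]$, and this tends to $0$ because $\log B_N\sim2\ov cN/\alpha$. As $0<\alpha<1$, the first claim follows from dominated convergence and Proposition~\ref{p:ratio}. The variance of the normalized sum is at most $c\,2^{-N}(\kN\tN)^2\,\E[g(z_0)]=O(2^{-N}\kN\tN)$, which tends to $0$.
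\end{proof}

\section{The occupation measure of the deep traps}
\label{s:occupation}

Here we compute the limiting Laplace functional of the time spent on traps, marked by their depths. Both main theorems will be read off from it.

\begin{thm}
\label{t:laplace}
Let $f\ge0$ be continuous, with compact support in $\R_+\times(0,\infty)$, and let
\[
\psi(t)=\int\frac{f(t,z)}{1+f(t,z)}\,\nu(\d z).
\]
Then, in $L^1(\P)$,
\[
\EEu\Big[\exp\Big(-\kN\int_0^\infty f(s/\tN,z_{X_s})\,\d s\Big)\Big]\to\exp\Big(-\int_0^\infty\psi(t)\,\d t\Big).
\]
\end{thm}

\begin{proof}
Choose $T,\delta>0$ such that $f$ vanishes outside $[0,T)\times[\delta,\infty)$. We take for deep traps the sites with $z_x\ge\delta$. This corresponds to $\theta_N=b_N+\log\delta/(\beta\sqrt N)$, which exceeds $N^{1/4}$. By Proposition~\ref{p:depths}, $\kN\tN p_N$ is bounded. Let
\[
v(t,x)=\EE_x\Big[\exp\Big(-\kN\int_0^\infty f(t+s/\tN,z_{X_s})\,\d s\Big)\Big],\qquad m(t)=2^{-N}\sum_xv(t,x).
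\]
We know that $m(T)=1$, and we want the limit of $m(0)$. With $L$ the generator of $X$, the Feynman--Kac equation reads
\[
\tN^{-1}\,\partial_tv(t,x)+Lv(t,x)=\kN f(t,z_x)\,v(t,x).
\]
The rates are symmetric, so $\sum_xLv(t,x)=0$, and
\begin{equation}
\label{e:mprime}
m'(t)=\frac{\kN\tN}{2^N}\sum_xf(t,z_x)\,v(t,x).
\end{equation}
In particular, uniformly in $t$,
\begin{equation}
\label{e:lip}
\E\,|m'(t)|\le\|f\|_\infty\,\kN\tN p_N=O(1).
\end{equation}

Only deep traps contribute to \eqref{e:mprime}, so we evaluate $v$ at a deep trap. Fix $t$, and put $t^+=t+N/\tN$. With errors that tend to $0$ in $L^1(\P^\circ)$,
\begin{align*}
v(t,0)&=\EE_0\Big[\exp\Big(-\kN\int_0^Nf(t+s/\tN,z_{X_s})\,\d s\Big)\,v(t^+,X_N)\Big]\\
&=\EE_0\big[e^{-\kN\ell f(t,z_0)}\,v(t^+,X_N)\big]+o(1)\\
&=\EE_0\big[e^{-\kN\ell f(t,z_0)}\big]\,m(t^+)+o(1)\\
&=\frac{m(t^+)}{1+f(t,z_0)}+o(1).
\end{align*}
The first line is the Markov property. The second follows from part (1) of Proposition~\ref{p:visit}, since $f$ is uniformly continuous and $\kN\ell$ is tight by part (2). For the third, $\ell$ is determined by the walk up to time $1$, and we apply Proposition~\ref{p:mix} between times $1$ and $N$. The fourth is part (2) again. All the integrands lie in $[0,1]$, so convergence in probability suffices at each step.

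A translation of the environment leaves $m$ unchanged. It thus follows from \eqref{e:mprime} that
\begin{multline*}
\E\,\Big|m'(t)-m(t^+)\,\frac{\kN\tN}{2^N}\sum_x\frac{f(t,z_x)}{1+f(t,z_x)}\Big|\\
\le\|f\|_\infty\,\kN\tN p_N\ \E^\circ\Big|v(t,0)-\frac{m(t^+)}{1+f(t,z_0)}\Big|\to0.
\end{multline*}
The factor multiplying $m(t^+)$ on the left tends to $\psi(t)$ in $L^2(\P)$ by Proposition~\ref{p:depths}. Moreover $0\le m\le1$, and $\E\,|m(t^+)-m(t)|\to0$ by \eqref{e:lip}. Hence, for every $t$,
\[
\E\,|m'(t)-\psi(t)m(t)|\to0.
\]
We integrate the derivative of $m(t)\exp(-\int_0^t\psi)$ over $[0,T]$ and get
\[
\E\,\Big|\exp\Big(-\int_0^T\psi\Big)-m(0)\Big|\le\int_0^T\E\,|m'(t)-\psi(t)m(t)|\,\d t.
\]
The right-hand side tends to $0$ by \eqref{e:lip} and dominated convergence.
\end{proof}

\section{Convergence of the clock process}
\label{s:clock}

We come to the first main result.

\begin{thm}
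\label{t:clock}
Assume \eqref{e:a} with $\ov a<1$. Let $\log\tN\sim\ov cN$ with $\ov c\in(0,\log2)$ and $\alpha=\sqrt{2\ov c}/\beta<1$, and let $B_N$ be as in Section~\ref{s:scales}. Under $\ov\P_N$, the process
\[
C_N(t)=N^2\phi(a_N)^2\,B_N^{-1}\,C(t\,\tN)
\]
converges in distribution, for the $M_1$ topology on every interval $[0,T]$, to the $\alpha$-stable subordinator $\mcl C$ with L\'evy measure $\Gamma(\alpha+1)\,\alpha z^{-\alpha-1}\,\d z$.
\end{thm}

We prove slightly more, by keeping track of the depth at which the clock runs. Define a random measure $\mu_N$ on $\R_+\times[0,\infty]$ by
\[
\mu_N(f)=\kN\int_0^\infty z_{X_s}\,f(s/\tN,z_{X_s})\,\d s=\int_0^\infty f(t,z_{X_{t\tN}})\,\d C_N(t).
\]
Let $(t_i,\zeta_i,e_i)_i$ be the points of a Poisson process on $(0,\infty)^3$ with intensity $\d t\otimes\nu(\d z)\otimes e^{-y}\,\d y$, and let
\[
\mu=\sum_i\zeta_ie_i\,\delta_{(t_i,\zeta_i)},\qquad\mcl C(t)=\sum_{t_i\le t}\zeta_ie_i.
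\]
The jumps of $\mcl C$ larger than $u$ occur at rate $\int_0^\infty(u/y)^{-\alpha}e^{-y}\,\d y=\Gamma(\alpha+1)u^{-\alpha}$, so this is the subordinator of the theorem.

\begin{prop}
\label{p:measure}
Under $\ov\P_N$, $\mu_N$ converges in distribution to $\mu$, for the vague topology on $\R_+\times[0,\infty]$.
\end{prop}

\begin{proof}
Random Radon measures on a locally compact, second countable Hausdorff space converge in distribution as soon as their integrals against each continuous, compactly supported $f\ge0$ do \cite[Theorem~16.16]{kallenberg}. Fix such an $f$, say with $f\le1$ and $f(t,\cdot)=0$ for $t\ge T$. For $\delta\in(0,1)$, let $\chi_\delta:(0,\infty)\to[0,1]$ be continuous, compactly supported and equal to $1$ on $[\delta,1/\delta]$, and put $f_\delta(t,z)=f(t,z)\chi_\delta(z)$.

By the exponential formula for Poisson processes, the Laplace transform of $\mu(f_\delta)$ at $\lambda\ge0$ is
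\[
\exp\Big(-\iint\frac{\lambda zf_\delta(t,z)}{1+\lambda zf_\delta(t,z)}\,\d t\,\nu(\d z)\Big).
\]
Theorem~\ref{t:laplace}, applied to $\lambda zf_\delta$, thus shows that $\mu_N(f_\delta)\to\mu(f_\delta)$ in distribution. Also, $\mu(f_\delta)\to\mu(f)$ almost surely as $\delta\to0$.

It remains to remove the cutoff. By stationarity and Proposition~\ref{p:depths},
\[
\ov\E_N\big[\mu_N([0,T]\times[0,\delta])\big]=T\kN\tN\,\E[z_0\1_{z_0\le\delta}]\to\frac{T\alpha}{1-\alpha}\,\delta^{1-\alpha}.
\]
By \eqref{e:union} and Proposition~\ref{p:depths}, for every $M>0$,
\begin{equation}
\label{e:verydeep}
\limsup_{N\to\infty}\ \ov\P_N\Big[\max_{s\le T\tN}z_{X_s}\ge M\Big]\le TM^{-\alpha}.
\end{equation}
Taking $M=1/\delta$, we obtain $\lim_{\delta\to0}\limsup_N\ov\P_N[\mu_N(f-f_\delta)>\eta]=0$ for every $\eta>0$. Hence $\mu_N(f)\to\mu(f)$ in distribution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:clock}]
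By Skorokhod's representation theorem, we may assume that $\mu_N\to\mu$ almost surely. Then $C_N(t)=\mu_N([0,t]\times[0,\infty])$ converges to $\mcl C(t)$ at every continuity point $t$ of $\mcl C$. For a given $T$, these points almost surely include $0$ and $T$. For monotone functions, convergence on a dense subset of $[0,T]$ that contains both endpoints implies $M_1$ convergence \cite[Corollary~12.5.1]{whitt}.
\end{proof}

\section{Convergence of the age process}
\label{s:age}

The limit of the age process is built from the same Poisson points. Let $\Upsilon(t)=\sum_{t_i\le t}\zeta_i$. This is an $\alpha$-stable subordinator, and $\mcl C$ is obtained by multiplying its jumps by independent exponential variables of mean $1$. With $\mcl W_s=\inf\{t:\mcl C(t)>s\}$, set
\[
\mcl Z_s=\Upsilon(\mcl W_s)-\Upsilon(\mcl W_s-).
\]
Thus $\mcl Z=\zeta_i$ on the interval $I_i=[\mcl C(t_i-),\mcl C(t_i))$. Another normalization of $\Upsilon$ amounts to a linear change of its time variable, which does not alter $\mcl Z$.

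\begin{thm}
\label{t:age}
Under the assumptions of Theorem~\ref{t:clock}, let $A(t)=\tau_{N,Z_t}$ and
\[
A_N(s)=B_N^{-1}\,A\Big(\frac{s\,B_N}{N^2\phi(a_N)^2}\Big).
\]
Under $\ov\P_N$, the process $A_N$ converges in distribution to $\mcl Z$ in $L^1_{\mathrm{loc}}(\R_+)$.
\end{thm}

\begin{proof}
The time change between $X$ and $Z$ gives $A_N(C_N(t))=z_{X_{t\tN}}$. The measure $\mu_N$ determines $C_N$, whose right derivative is $\kN\tN z_{X_{t\tN}}$, and hence it determines $A_N$. So we may again assume that $\mu_N\to\mu$ almost surely.

Fix an index $i$, and continuity points $t<t_i<t'$ of $\mcl C$. The function $F(z)=|z-\zeta_i|\wedge1$ is continuous on $[0,\infty]$ and vanishes at $\zeta_i$. By a change of variables,
\begin{align*}
\int_{C_N(t)}^{C_N(t')}F(A_N(s))\,\d s&=\int_{[t,t']\times[0,\infty]}F(z)\,\d\mu_N\\
&\to\int_{[t,t']\times[0,\infty]}F(z)\,\d\mu\ \le\ \mcl C(t')-\mcl C(t)-\zeta_ie_i.
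\end{align*}
The bounds of the first integral converge to the endpoints of an interval containing $I_i$, and $0\le F\le1$. Letting $t\uparrow t_i$ and $t'\downarrow t_i$, we find that $\int_{I_i}(|A_N-\mcl Z|\wedge1)\to0$. Since $\mcl C$ is the sum of its jumps and tends to infinity, the intervals $I_i$ cover $\R_+$ up to a null set. By dominated convergence for the sum over $i$, for every $U>0$,
\begin{equation}
\label{e:inmeasure}
\int_0^U\big(|A_N(s)-\mcl Z_s|\wedge1\big)\,\d s\to0\qquad\text{almost surely}.
\end{equation}

If $C_N(T)>U$, then $\sup_{[0,U]}A_N\le\max_{s\le T\tN}z_{X_s}$. By Theorem~\ref{t:clock}, the first event has probability as close to $1$ as we wish for large $N$, provided $T$ is large. So \eqref{e:verydeep} shows that $\sup_{[0,U]}A_N$ is tight. Moreover, $\sup_{[0,U]}\mcl Z\le\Upsilon(\mcl W_U)<\infty$. As
\[
|A_N-\mcl Z|\le(1+A_N+\mcl Z)\,\big(|A_N-\mcl Z|\wedge1\big),
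\]
we conclude from \eqref{e:inmeasure} that $\int_0^U|A_N(s)-\mcl Z_s|\,\d s\to0$ in probability.
\end{proof}

\end{document}
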